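\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=2.6cm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\def\F{\mathbb F}\def\Z{\mathbb Z}\def\P{\mathbb P}
\def\cS{\mathcal S}\def\cH{\mathcal H}\def\cD{\mathcal D}
\def\Tr{{\rm Tr}}\def\N{{\rm N}}\def\rk{{\rm rk}\,}
\title{The classification of rank 2 semifields\\ of prime degree over a large center}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We classify the semifields of order $q^{2n}$ with left nucleus containing $\F_{q^n}$ and center containing $\F_q$, for every prime $n\ge 11$ and every odd $q$ that is large with respect to $n$. They fall into five explicit families. One of these contains Dempwolff's presemifields $\cD_A$, and another consists of his presemifields $\cD_{AB}$.
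\end{abstract}

\section{Introduction}

A finite {\it semifield} is a finite division algebra whose multiplication need not be associative. Its three nuclei and its center are finite fields. Semifields are studied up to {\it isotopy}, which corresponds to isomorphism of their projective planes; the survey \cite{LP} contains the notions that we leave undefined. A semifield of order $q^{2n}$ with left nucleus containing $\F_{q^n}$ and center containing $\F_q$ will be called a {\it rank 2 semifield of degree $n$ over $\F_q$}. It amounts to an $\F_q$-linear set of rank $2n$ of $PG(3,q^n)$ disjoint from a hyperbolic quadric.

Degree 2 was classified in \cite{CPT}. The study of degree 3 began in \cite{MPT} and continued in a series of papers, among them \cite{LMPT}, which located Dempwolff's presemifields $\cD_A$ and $\cD_{AB}$ \cite{De} among the known examples. For higher degrees there are many constructions \cite{Al,Kn,JJ,JMPT,EMPT,De,Sh,KSZ1}. The classification results that we know of either concern a single small order \cite{GLPS} or assume additional structure, as \cite{BBL} does for semifield flocks. K\"olsch, Santonastaso and Zhou \cite{KSZ2} have shown that there are superpolynomially many rank 2 semifields as $n$ runs over the powers of two.

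In this paper we show that prime degrees behave differently, and can be classified with no assumption on the other nuclei or on the linear set.

\begin{theorem}\label{main}
For every prime $n\ge 11$ there is a number $q_0(n)$ with the following property. If $q\ge q_0(n)$ is odd, then every rank 2 semifield of degree $n$ over $\F_q$ belongs, up to isotopy and transposition, to one of the families $\cS_1,\dots,\cS_5$ of Section \ref{fam}.
\end{theorem}

\begin{cor}\label{count}
For such $n$ and $q$, the number of isotopy classes is less than the square of the order.
\end{cor}

We make no claim for $n\le 7$, for even $q$ or for small $q$. Section 2 describes the families and the tools. Section 3 classifies the $\F_{q^2}$-linear sets of rank $n$ of $PG(1,q^{2n})$ disjoint from a Baer subline, and Section 4 deduces the general case.

Factoring a determinant by means of the Lang--Weil theorem is an idea of Menichetti \cite{Me}. We do not use his classification in prime dimension, which has been disproved \cite{NZ}. Our arguments with polynomial spaces are in the spirit of the linear Vosper theorem \cite{BSZ}. The factorization in Proposition \ref{S4} follows Dixon's method as used in \cite{AV}, and character sums were applied to disjoint linear sets in \cite{SVV}.

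\section{Rank 2 semifields of order $q^{2n}$}

From now on $n\ge 11$ is prime and $q$ is odd and large. Put $K=\F_q$, $K_2=\F_{q^2}$, $E=\F_{q^n}$, $E_2=\F_{q^{2n}}$ and $\bar x=x^{q^n}$. A rank 2 semifield is given by a {\it spread set}, that is, a $2n$-dimensional $K$-subspace $U$ of $M_2(E)$ on which $Q=\det$ is anisotropic. We work up to the similarities of $Q$, namely $u\mapsto guh$ and $u\mapsto gu^Th$. When convenient we identify $E^2$ with $E_2$.

\subsection{The five families}\label{fam}

\noindent{\bf Family $\cS_1$} consists of the field and of generalized twisted fields \cite{Al}. The spread set is formed by the maps $v\mapsto xv+cx^\sigma\bar v$, $x\in E_2$, where $\sigma\in Gal(E_2/K)$ and $\N_{E_2/K}(c)\ne1$.

\medskip\noindent{\bf Family $\cS_2$.} The spread set is formed by the matrices with rows
$$x\quad\mbox{and}\quad \alpha x^\sigma+\beta x^{\sigma^{-1}},\qquad x\in E_2,$$
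where $\sigma$ generates $Gal(E_2/K_2)$, $\alpha\beta^\sigma\in E$ and $\N_{E_2/K_2}(\alpha)+\N_{E_2/K_2}(\beta)\notin K$. For $t\in E$, the determinant of $x\mapsto\alpha x^\sigma+\beta x^{\sigma^{-1}}-tx$ differs from this sum of norms by an element of $K$, so the rows are independent. This family contains Knuth semifields ($\beta=0$) and $\cD_A$.

\medskip\noindent{\bf Families $\cS_3$ and $\cS_4$} have spread sets formed, respectively, by the matrices
$$\begin{pmatrix}x&y\\ \xi y^\sigma&x^\tau\end{pmatrix}\quad\mbox{and}\quad
\begin{pmatrix}y&x-bx^{\sigma^{-1}}\\ x+bx^{\sigma^{-1}}&\xi y^\sigma-b^2(\xi y)^{\sigma^{-1}}\end{pmatrix},\qquad x,y\in E.$$
Here $\xi$ is a nonsquare of $E$ and $\sigma,\tau\in Gal(E/K)$. In $\cS_4$ we require $\sigma\ne1$ and $\N_{E/K}(b^2)\notin\{0,1\}$; the determinant is $R-b^2R^{\sigma^{-1}}$ with $R=\xi y^{1+\sigma}-x^2$. These are the generalized Dickson semifields and the presemifields $\cD_{AB}$.

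\medskip\noindent{\bf Family $\cS_5$.} By the Chevalley--Warning theorem, the values of $Q$ on an anisotropic $K$-subspace $U'$ of dimension $2m$ span a $K$-space $R(U')$ of dimension at least $m$. If equality holds we call $U'$ {\it extremal}, and we put $U'^*=\{u:\langle u,U'\rangle\subseteq R(U')\}$, where $\langle\,,\rangle$ is the polar form of $Q$. An {\it extension} of $U'$ is an extremal subspace of dimension $2m+2$ between $U'$ and $U'^*$. Equivalently, it is a plane of $U'^*/U'$ on which $Q$ modulo $R(U')$ is a nonzero multiple of an anisotropic binary form over $K$.

Take $z\in E\setminus K$ and binary quadratic forms $\nu,\pi_0,\pi_1$ over $K$, with $\nu$ and $\pi_1$ anisotropic, such that
$$\nu(x)+\pi_0(y)+z\pi_1(y)$$
is hyperbolic on $E^2\times E^2$. Identify this form with $Q$ by a similarity. Let $P_m$ be the space of pairs $(x,y)$ of vectors with entries in $K[z]$ such that $2\deg x<m$ and $2\deg y+1<m$. Comparing leading terms shows that $P_m$ is extremal for $m\le n$, with $R(P_m)=R_m:=\langle1,\dots,z^{m-1}\rangle_K$. If $g,zg,\dots,z^jg\in R_m$ with $m<n$, then $g\in R_{m-j}$. Hence, writing $\Pi$ for the Gram matrix of $\pi_0+z\pi_1$,
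\begin{equation}\label{dual}
P_m^*=P_{m+1}\oplus\{(0,\Pi^{-1}\eta):\eta\in K^2\}\qquad(2\le m\le n-2).
\end{equation}
{\it The family $\cS_5$ consists of the extensions of the extensions of $P_{n-2}$.} Each of the two steps is the choice of a plane in a 4-dimensional $K$-space. Taking $\pi_0=0$ and $P_{n-1}$ as the first step gives cyclic semifields and their twists \cite{JJ,Sh,KSZ1}. We have not found the general member in the literature.

\subsection{Extension of scalars}

Let $\Bbbk$ be an algebraic closure of $K$. For $i\in\Z_n$ let $V_i=W_i=\Bbbk^2$, with the determinant pairing $[\,,]$. The map $u\mapsto(u^{q^i})_i$ identifies $M_2(E)$ with the fixed points on $\bigoplus V_i\otimes W_i$ of the semilinear map $\phi$ given by $(\phi u)_{i+1}=u_i^{(q)}$. We identify $K$-subspaces with their $\Bbbk$-spans. Put $Q_i=\det u_i$ and $\psi=\phi^n$, so that $\psi$ fixes every index. A point $t$ of $\P=\prod PG(V_i)$ has coordinates $t_i=\langle v_i\rangle$, written affinely as $v_i=(1,t_i)$. Put $L_t=\bigoplus\Bbbk v_i$ and $\Lambda_t=\bigoplus v_i\otimes W_i$. Objects fixed by $\phi$ are {\it rational}.

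Let $U'$ be extremal of dimension $2m$. On $U'$ the $Q_i$ span an $m$-dimensional space. Let $I$ index a basis of it; any $m$ consecutive indices will do. Put
$$X=\{u\in U':\mbox{all }Q_i(u)=0\},\qquad \tilde X=\{(u,(v_i)_{i\in I}):u\in U',\ [v_i,u_i]=0\mbox{ for }i\in I\}.$$
Let $F^I(t)$ be the determinant of these $2m$ linear equations in $u$. It has degree 2 in each $t_i$. For the spread set $U$ we write $F$; it has no rational zero.

An irreducible variety is {\it symmetric} if its orbit under $\phi$ has length prime to $n$. Its stabilizer then permutes the indices cyclically. Hence, on a symmetric subvariety of $\P$ of dimension $d$, any $d$ coordinates in arithmetic progression are algebraically independent. The varieties that we meet have degree bounded in terms of $n$. By the Lang--Weil theorem, none of them that lies in $F=0$ is $\phi$-stable, so {\it a symmetric one is never $\psi$-stable}.

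\begin{lemma}\label{centres}
The schemes $X$ and $\tilde X$ are reduced complete intersections, and $F^I$ is nonzero and reduced. Each of $\tilde X$, $X$ and $\{F^I=0\}$ carries a set of irreducible subvarieties, called {\em centres}, which includes its components. An intersection of unions of centres is a reduced union of centres, and the projections of centres of $\tilde X$ are centres. The map $\phi$ permutes the centres of $X$ and those of $F=0$.
\end{lemma}
\begin{proof}
Let $G$ be a form of degree $N$ in $N$ variables, and let $C$ be the $q^{-1}$-linear operator that sends $x^{q\mu}(x_1\cdots x_N)^{q-1}$ to $x^\mu$ and the other monomials to $0$. If the coefficient $c(G)$ of $(x_1\cdots x_N)^{q-1}$ in $G^{q-1}$ is nonzero, then $\theta_G(h)=C(G^{q-1}h)$ is a multiple of a Frobenius splitting. The ideals it preserves are radical, include those generated by factors of $G$, and are closed under sums, intersections and minimal primes \cite[\S1.2]{BK}. Centres are defined by the preserved primes. No $r$ factors of $G$ lie in a prime $\mathfrak p$ of height less than $r$, since otherwise $\theta_G(1)\in\mathfrak p$.

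We use the congruence $\prod (Tx)_j^{q-1}\equiv(\det T)^{q-1}\prod x_j^{q-1}$ modulo the $x_j^q$, valid for any square matrix $T$ \cite{Gl}. For a rational basis $Q'_j$ of the span of the $Q_i$, summing $\prod(1-Q_j'^{\,q-1})$ over the rational vectors gives $c(\prod Q'_j)\ne0$. By the congruence, $c(\prod_IQ_i)\ne0$, and the centres in $X$ do not depend on the basis. Let $G$ be the product of the equations of $\tilde X$. By the congruence again, $\theta_G$ restricts to $\theta_{\prod Q_i}$ on $\Bbbk[u]$ and to $\theta_{F^I}$ on $\Bbbk[v]$. The statements follow.
\end{proof}

For general $t$ and $J\subseteq I$, let $U_J\subseteq U'$ be the solution space of the equations with index outside $J$. Then $U'=\bigoplus U_i$ and $U_{ij}=U_i\oplus U_j$. Also $Q_i\neq0$ on $U_i$, and $Q_l=0$ on $U_{ij}$ for $l\ne i,j$. Therefore
\begin{equation}\label{glob}
\parbox{13cm}{a quadratic form that is a combination of $Q_i,Q_j$ on each $U_{ij}$ is a combination of the $Q_i$ on $U'$.}
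\end{equation}

\begin{lemma}\label{cover}
Let $S$ be $\P$ or a symmetric linear centre of $X$, and let $Y$ be a symmetric centre of codimension less than $n$ in $S$. Then every centre between $Y$ and $S$ is symmetric.
\end{lemma}
\begin{proof}
Otherwise take a minimal nonsymmetric one, $Y'$. Enlarge $Y$ to a maximal centre properly contained in $Y'$; it is still symmetric. At least $n$ conjugates of $Y'$ contain $Y$. Near the generic point of $Y$, each of them meets the union of the previous ones exactly in the reduced scheme $Y$. So each raises the embedding dimension of the union there, which cannot exceed the codimension of $Y$.
\end{proof}

\begin{lemma}\label{type}
If $F=0$ contains a symmetric variety of positive dimension, then $F=f\bar f$, where $f$ is irreducible and linear in every $t_i$, and $\bar f=\psi f$ is proportional to $\phi f$. If $U$ is not the field, this holds for $U$ or for its transpose.
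\end{lemma}
\begin{proof}
A symmetric factor $f$ has the same degree in all variables and differs from $\psi f$, which gives the factorization. A nonsymmetric factor has total degree at most 2, and a symmetric variety in it lies in $n$ of its conjugates. Such a variety is a point, unless it is the curve common to all the factors of $F$, which would be $\phi$-stable.

Since $X$ has degree $2^n$, it has a symmetric component $Y$, on which $u_i=v_i\otimes w_i\ne0$ generically. If both $t$ and $(\langle w_i\rangle)_i$ are constant on $Y$, then $Y=\bigoplus\Bbbk\,v_i\otimes w_i$. In that case $U=Y\oplus\psi Y$ is an $E$-subspace, so it is the field.
\end{proof}

When $F=f\bar f$ we put $Z=\{f=\bar f=0\}$.

\subsection{Multilinear forms}

Let $f$ be irreducible and linear in every variable. Write $f_i=\partial f/\partial t_i$ and $\Delta_{ij}=f_if_j-ff_{ij}$. A set $T$ with $2\le|T|\le n-2$ is a {\it side} of $f$ if $f=pr+p'r'$, where $p,p'$ involve only $t_T$ and $r,r'$ only the other variables. Equivalently, on $f=0$ the ratios $f_b/f_c$ with $b,c\in T$ depend only on $t_T$. To see the converse, solve $f=0$ as $t_a=\Phi$ with $a\notin T$. A function of degree at most 2 with zero derivative is constant, so the level curves of $\Phi$ in the $(b,c)$-planes do not depend on the variables outside $T$. Hence $\Phi$ is a M\"obius function of one fraction $p/p'$.

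\begin{lemma}\label{weil}
(a) If $g$ is a M\"obius function over $E_2$ whose pole is not in $PG(1,E)$, then $\Tr_{E_2/K_2}\,g$ takes every value of $K_2$ on $PG(1,E)$.

(b) Let $f$ be $\phi^2$-stable and without rational zeros. If $f$ has a side, then $f=\prod t_i-c$ in suitable coordinates, and $\psi$ preserves the pair $\{0,\infty\}$ in each factor.
\end{lemma}
\begin{proof}
Part (a) follows from Weil's bound, applied to the additive characters of $K_2$.

(b) If two sides do not cover $\Z_n$, the criterion above shows that their intersection is a side or has at most one element. Let $T$ be a smallest side and $T'\neq T$ a translate meeting it. Then $T\cap T'$ and $T\setminus T'$ have one element each, so we may assume that all the pairs $\{i,i+1\}$ are sides. Then $f_i/f_{i+1}=q_{i+1}(t_{i+1})/q_i'(t_i)$ on $f=0$, where the quadratics $q_i$ and $q_i'$ are both proportional to $\Delta_{i-1,i+1}$ viewed as a form in $t_i$. After rescaling, $\sum dt_i/q_i(t_i)=0$ on $f=0$. Take coordinates with $q_i$ proportional to $t_i$ or to $1$, and restrict to the curves on which only two coordinates vary. This gives $f=\prod t_i-c$, after inverting some coordinates, or $f=\sum t_i-c$.

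In the second case $\infty$ is a zero of $f$, so it is not rational, and (a) gives a rational zero. In the first case the equation on $PG(1,E)$ reads $\N g=c$. Here $g$ is a M\"obius function over $E_2$, or over $\F_{q^{4n}}$ with zero and pole conjugate over $E_2$, and both sides lie in one coset of a group of order $q^2\mp1$. If $\psi$ does not preserve the pair, every nontrivial character of this group gives a sum that is ramified at the zero or the pole of $g$. Weil's bound $O(q^{n/2})$ then gives a solution.
\end{proof}

Let $\Phi=g/h$ be a quotient of multilinear forms that depends on all the variables $t_b$, $b\in S$. Put $\Omega_b=hg_b-gh_b$. The discriminant of $\Omega_b$ in $t_c$ equals that of $\Omega_c$ in $t_b$. Call the pair $bc$ {\it neutral} if it vanishes.

\begin{lemma}\label{colour}
Colour the other pairs red and blue, using both colours, and count neutral as a third colour. Suppose that, for every irreducible factor of every $\Omega_b$, the pairs $bc$ with $t_c$ occurring in that factor have one colour. Then there is $T$ with $2\le|T|<|S|$ such that $\Phi_b/\Phi_c$ depends only on $t_T$ for all $b,c\in T$.
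\end{lemma}
\begin{proof}
Put $\kappa_{ab}=\Phi_{ab}/\Phi_a\Phi_b$. Then $\kappa_{ab}=\kappa_{ac}$ if and only if $\Omega_b/\Omega_c$ is free of $t_a$. Suppose that $bc$ is not neutral and that neither $ab$ nor $ac$ has its colour. Then $\Omega_b=pr$ and $\Omega_c=p'r'$, with $p,p'$ free of $t_b,t_c$ and $r,r'$ free of $t_a$. Comparing discriminants shows that $p/p'$ is free of $t_a$. So $\kappa_{ab}=\kappa_{ac}$, and $ab$ is neutral if and only if $ac$ is. In particular no triangle has three colours.

If the red or the blue graph on $S$ is disconnected, let $T$ be one of its components that has an edge. Otherwise we use two theorems of Gallai \cite{Ga}. By the first, $S$ splits into at least four parts, any two joined entirely in red or entirely in blue, such that the quotient graph is prime. By the second, the relation ``$ab\sim ac$ if $bc$ is a nonedge'' connects all the edges of a prime graph. So on a transversal of the parts $\kappa$ has one value $x$ on red pairs and one value $y$ on blue pairs.

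A prime graph contains an induced path $a,b,c,d$. Put $D_i=\Phi_i^{-1}\partial_i$. The expression $D_l\kappa_{ij}-\kappa_{il}\kappa_{jl}$ is symmetric in $i,j,l$. The triples $abc$ and $abd$ give $D_ax-D_dx=-(x-y)^2$, and reversing the path gives $D_dx-D_ax=-(x-y)^2$. Hence $x=y$, and $\kappa$ has a single value between different parts. Take for $T$ a part with two or more elements or, if there is none, any pair.
\end{proof}

\section{Linear sets disjoint from a Baer subline}

Let $H(a,b)=\omega[a,\bar b]$ on $E_2^2$, with $\bar\omega=-\omega\neq0$. The isotropic points of this Hermitian form make up $PG(1,E)$. Taking the coordinates of $a$ as rows turns a $K_2$-subspace $M$ of $E_2^2$ into a $K$-subspace of $M_2(E)$, with determinant proportional to $H(a,a)$. We apply the words extremal and extension to $M$ accordingly.

Over $\Bbbk$, the space $M$ is a $\phi^2$-stable subspace of $\bigoplus V_i$, and its matrices form $M\otimes w\oplus\psi M\otimes\psi w$. Here $Q_i=[a_i,b_i]$ and $F^I=F_M^IF^I_{\psi M}$, where the multilinear form $F_M^I$ vanishes when some nonzero $a\in M$ has $a_i\in t_i$ for all $i\in I$. If $M$ is extremal of dimension $m$, its {\it relations}, the $\lambda\in E$ with $\Tr_{E_2/K_2}(\lambda H)=0$ on $M$, form a $K$-space of dimension $n-m$. If $n-m\le2$, every set $I$ of $m$ indices indexes a basis of the $Q_i$, because the conjugates of an element of $E\setminus K$ are distinct. A nonzero relation is nondegenerate on an anisotropic $E_2$-line, so
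\begin{equation}\label{line}
\mbox{if $m<n$, then $M$ meets every $E_2$-line in dimension at most $n/2$.}
\end{equation}

Let $r(J)$ be the rank of the projection of $M$ to $\bigoplus_JV_j$; this function is submodular. Call $M$ {\it regular} if $r(J)>|J|$ whenever $0<|J|<m$. By Rado's theorem, this means that $a\mapsto(\langle a_j\rangle)_{j\in J}$ is birational on $PG(M)$ for every $J$ of size $m-1$. In that case we write $Z_M$ for the closure of the image of $PG(M)$ in $\P$, and $F_M^I$ is the irreducible equation of its projection. Call $J$ {\it tight} if $r(J)=|J|+1$ and $2\le|J|\le m-2$.

In suitable coordinates the projection of $M$ to $I$ is the graph of a matrix $A$, with $F_M^I=\det(A-{\rm diag}\,t)$ and $\rk A[J,I\setminus J]=r(J)-|J|$. The graph of $A^T$ is the orthogonal space for $\sum[a_i,b_i]$. A {\it cut} of a matrix is a partition of its indices into two sets of size at least 2 such that both off-diagonal blocks have rank at most 1. We use Loewy's theorem \cite{HL,Lo}: {\it if $A$ is irreducible and has no cut, a matrix with the same principal minors is diagonally similar to $A$ or to $A^T$.}

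\begin{theorem}\label{herm}
Let $A\subset E_2^2$ be an anisotropic $K_2$-subspace of dimension $n$, and put $Z=\{F_A=F_{\psi A}=0\}$. One of the following holds.
\begin{itemize}
\item[(i)] $A$ is an $E_2$-line, or $A=\{(x,cx^\sigma)\}$ in a basis whose two points form a $\psi$-stable pair. Its spread set is in $\cS_1$, or in $\cS_2$ with $\beta=0$.
\item[(ii)] In rational coordinates $A=\{(x,\alpha x^\sigma+\beta x^{\sigma^{-1}})\}$ with $\alpha\beta\ne0$, and its spread set is in $\cS_2$.
\item[(iii)] $Z$ has a symmetric component, and there is a chain $A=M_0\supset\dots\supset M_{n-1}$ of regular extremal subspaces, each an extension of the next. No $M_k$ has a tight set of size at most $\frac12\dim M_k$.
\end{itemize}
\end{theorem}

In cases (i) and (ii), $Z$ lies in a union of hypersurfaces $t_i={\rm const}$, so it has no symmetric component.

\subsection{Tight sets}

\begin{lemma}\label{pair}
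Let $M$ be extremal of dimension $m\ge n-2$, with $r(\{i,j\})\le3$ for some $i\ne j$. Then $m=n$ and $M$ is as in (i).
\end{lemma}
\begin{proof}
On $M$ there is an identity $\ell(a)=\ell'(a)^\sigma$, with $E_2$-linear forms $\ell,\ell'$ not both zero and $1\neq\sigma\in Gal(E_2/K_2)$. If they are dependent, $M$ meets a line in dimension at least $m-1$, so $m=n$ by (\ref{line}). Then $M$ is that line, or its linear set contains a nonrational point $(1,0)$ and all the points $(x,1)$ with $\Tr_{E_2/K_2}(\mu x)=c$, for some $\mu\neq0$ and $c$. The latter contradicts Lemma \ref{weil}(a).

If they are independent, $M$ lies in $A_1=\{(x,x^\sigma)\}$ in suitable coordinates. For $m=n$ apply Lemma \ref{weil}(b). For $m<n$, write
$$H=\alpha x\bar x+\beta(x\bar x)^\sigma+\gamma x^\sigma\bar x+\bar\gamma x\bar x^\sigma.$$
A nonzero relation $\lambda$ gives a form of rank at most 4 on $A_1$. In the conjugates of $x$ its matrix is cyclically tridiagonal, of rank at least $n-2$ if $\gamma\ne0$. So $\gamma=0$, and the form, being diagonal with conjugate entries, is zero: $\lambda\alpha+(\lambda\beta)^{\sigma^{-1}}=0$. This determines $\lambda$ up to $K^*$, so $m=n-1$. It also shows that $\alpha s+\beta s^\sigma=0$ for some $s\in E^*$. By Lemma \ref{weil}(a), the conic $x\bar x=s$ meets the hyperplane $M$, and this gives an isotropic vector.
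\end{proof}

\begin{lemma}\label{tight}
A regular $\phi^2$-stable subspace of dimension $m\ge n-2$ with no tight pair has no tight set of size at most $m/2$.
\end{lemma}
\begin{proof}
By submodularity, if two tight sets meet and their union has size less than $m$, then $r=|\cdot|+1$ on their union and on their intersection. Let $J$ be a smallest tight set, with $3\le|J|\le m/2$. Distinct translates of $J$ share at most one element, so $|J|(|J|-1)<n$, and hence $3|J|\le n$. Take distinct $a,b,c\in J$. The tight sets $J\cup(J+a-b)$ and $J+c-b$ meet in exactly two elements, and their union has size $3|J|-3<m$. This gives a tight pair.
\end{proof}

\subsection{Matrices with equal proper principal minors}

\begin{prop}\label{minors}
Let $A$ be a $\phi^2$-stable matrix whose graph is regular and has no tight set. Suppose that $B=\psi A$ has the same proper principal minors as $A$ but a different determinant. Then $S=\{j-i:A_{ij}\ne0,\ j\ne i\}$ has the form $\{s,-s\}$.
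\end{prop}
\begin{proof}
We have $|S|\ge2$. By the Cauchy--Davenport theorem, the digraph of $A$ stays strongly connected when fewer than $|S|$ vertices are deleted. Write $A_{\hat p}$ for $A$ without the index $p$.

Let $|S|=2$ and $S\ne-S$. Subtract the common diagonal of $A$ and $B$. The bipartite graph of rows and columns is then a single cycle, so every proper principal minor has at most one nonzero term. Hence non-Hamiltonian directed cycles have equal weights in $A$ and $B$, and $A_{\hat p}$ is diagonally similar to $B_{\hat p}$ for each $p$. So the ratios $B_{ij}/A_{ij}$ multiply to 1 along every undirected cycle that misses a vertex. They do so along Hamiltonian cycles too, because these have chords. Thus $\det A=\det B$, a contradiction.

Let $|S|\ge3$. We claim that {\it $A_{\hat0}$ has at most one cut, and that one of its parts has the form $\{s,-s\}$.} Let $(I,J)$ be a cut of $A_{\hat0}$ and $(I',J')$ a cut of $A_{\hat s}$, with $s\in I$ and $0\in I'$. We use the inequality
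$$\rk A[X,Y]+\rk A[X',Y']\ge \rk A[X\cap X',Y\cup Y']+\rk A[X\cup X',Y\cap Y'].$$
Together with the connectivity and the absence of tight sets, it gives two facts.
\begin{itemize}
\item[(1)] Either $I\cap I'=\emptyset$ or $|J\cap J'|\le1$.
\item[(2)] If $I\cap J'$ and $J\cap I'$ are nonempty, then each has one element or is a part of a cut, of $A_{\hat s}$ and of $A_{\hat0}$ respectively.
\end{itemize}
Take $I$ of least size, $s\in I$, and for $(I',J')$ the translate of the cut by $s$. In both cases of (1) we have $J\cap I'\ne\emptyset$, so $|I\cap J'|\le1$ by (2). Then $|I|=2$ in the first case and $|J'|=2$ in the second. So if there is a cut, there is one with a part of size 2.

Let $C=\{i,j\}$ be such a part. The graph of $A$ contains a vector $(x,Ax)$ supported on $C\cup\{0\}$, with $x_0=0$. Its component at $0$ is nonzero since there is no tight set, and $x_ix_j\ne0$ since $|S|\ge3$. The graph of $A^T$ contains a vector of the same kind for any such part $C'$. All conjugates of the first vector under $\phi^2$ are orthogonal to the second. For $c\in C'$, the sets $(C\cup\{0\})+c$ and $C'\cup\{0\}$ meet at $c$, where the components are not parallel, so they must meet again. For $C'=C$ this forces $j=-i$. For $C=\{\pm s\}\ne C'=\{\pm s'\}$ it forces $s=\pm2s'$ and $s'=\pm2s$, so $n$ divides 15. Hence $C$ is unique, and we relabel so that $C=\{\pm1\}$.

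Suppose that both parts $I,J$ of some cut have at least three elements. Apply (1) and (2) with $s\in I\setminus C$ and $J'=\{s\pm1\}$. They show that $s$ has at most one neighbour in $J$, and that moving this neighbour to $I$ gives another cut. While $|J|\ge3$, some $s\in I\setminus C$ has such a neighbour. So $J$ contains a part of size 2, and so does $I$, against uniqueness. This proves the claim.

If $A_{\hat0}$ has no cut, apply Loewy's theorem to it. Otherwise apply the theorem to the Schur complement of $A_{\hat0}-{\rm diag}\,t$ at the index 1, with $t_1$ generic. This has no cut, because adjoining 1 to the part containing $-1$ would give a second cut of $A_{\hat0}$. Replace $B$ by $B^T$ if necessary. By symmetry, for every $p$ and every triple avoiding $p$ and $p+1$, the generic Schur complements of $A_{\hat p}$ and $B_{\hat p}$ onto that triple are diagonally similar.

Now take the generic Schur complements of $A$ and $B$ onto $\{0,2,4,6\}$. Their off-diagonal entries are nonzero by connectivity, and their $3\times3$ principal submatrices are diagonally similar. So they are diagonally similar, and $\det A=\det B$, a contradiction.
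\end{proof}

\subsection{Descent}

Let $|I|=m\ge2$. Call an irreducible $Y\subset\prod_IPG(V_i)$ of codimension 2 {\it uniform} if it projects birationally to every set of $m-2$ factors. By Brion's theorem on multiplicity-free varieties \cite{Br,CCC}, its ideal degenerates to the ideal generated by the $m$ squarefree monomials of degree $m-1$ in $m$ variables, one from each factor. It therefore has a Hilbert--Burch resolution with $m-1$ syzygies of degree $(1,\dots,1)$. These span a subspace $M\subset\bigoplus_IV_i$, unique up to rescaling the $V_i$, with the following properties:
\begin{equation}\label{HB}
\parbox{13cm}{$Y=\{t:M\cap L_t\ne0\}$, and every nonzero multilinear form vanishing on $Y$ is proportional to $F_{A_1}$ for a unique $A_1\supset M$ of dimension $m$.}
\end{equation}

\begin{lemma}\label{desc}
Let $A\subset\bigoplus_IV_i$ have dimension $m$, and put $B=\psi A$. Suppose that $F_A$ is given by an irreducible matrix with no cut, and that $\{F_A=F_B=0\}$ is the union of two distinct uniform varieties $Y$ and $\psi Y$. Then the vectors of $A$ over one of these are dense in a hyperplane $\ell=0$, and $\ell(a)\,(\psi\ell)(b)$ is a combination of the forms $[a_i,b_i]$ on $A\times B$.
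\end{lemma}
\begin{proof}
Take $A_1,B_1\supset M$ as in (\ref{HB}), for $F_A$ and $F_B$. By Loewy's theorem $A$ is a rescaling of $A_1$ or of $A_1^\perp$. The vectors of $A_1$ over a general point of $Y$ lie in $M$. For general $t\in\psi Y$, the space $A_1+B_1$ meets $L_t$ in dimension at least 2, so the hyperplane $(A_1+B_1)^\perp$ of $A_1^\perp$ meets $L_t$. This gives $\ell$. The vectors in question have no zero component, because a uniform variety contains no coordinate line through a general point. So they determine $t$, and they fill a divisor.

On $U_{ij}$ the forms $[a_i,b_i]$ and $[a_j,b_j]$ have two common zeros in $\P^1\times\P^1$, lying over $Y$ and $\psi Y$. The form $\ell\cdot\psi\ell$ vanishes at both, so it is a combination of them. Apply (\ref{glob}).
\end{proof}

\begin{proof}[Proof of Theorem \ref{herm}]
We have $r(J)\ge|J|$ because $F_A\ne0$. The sets for which equality holds are closed under intersection and translation, so a minimal nonempty one is a singleton or $\Z_n$. Assume that (i) fails. Then it fails for the anisotropic space $A^\perp$ too. By Lemma \ref{pair}, both spaces are regular and have no tight pair. The tight sets of $A^\perp$ are the complements of those of $A$, so by Lemma \ref{tight} there are none.

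{\it Step 1: either (ii) holds or $Z$ has a symmetric component.} Put $D(a)=F_{\psi A}(a_0,\dots,a_{n-1})$, a nonzero form of degree $n$ on $A$. Fix general $t_J$ with $|J|=n-2$. This selects a line of $PG(A)$, on which $Z$ has two points. If one of them had $a_j=0$ for some $j\in J$, then by symmetry the $n-2$ distinct points $a_j=0$ of the line would all lie over $Z$. So they lie on factors of $D$ whose images are components of $Z$. If all the factors of $D$ are symmetric, so are these components.

Otherwise $D$ is a product of $n$ conjugate linear forms. As $D$ vanishes on each subspace $a_i=0$, it is $\prod\ell_i(a_i)$ for linear forms $\ell_i$ on $V_i$. So $\prod\ell_i$ lies in the pencil spanned by $F_A$ and $F_{\psi A}$. If it were not rational, $F_A$ would be $\prod t_i-c$ in suitable coordinates; its matrix would be a cycle, with a tight pair. So we may take the rational zero of $\prod\ell_i$ as $\infty$. Then $F_A(\infty)\neq0$, and $A$ is the graph of a matrix to which Proposition \ref{minors} applies. Its principal minors of orders 1 and 2 lie in $E$. Removing the diagonal gives (ii).

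{\it Step 2: three descents.} Suppose that $Z$ has a symmetric component. Let $k\le2$, and let $M=M_k$ be regular and extremal of dimension $m=n-k$. By Lemmas \ref{pair} and \ref{tight}, it has no cut on any $I$. Over general $t_J$ with $|J|=m-2$, the intersection $Z_M\cap\psi Z_M$ is defined by two bilinear equations, and it consists of two distinct points by Lemma \ref{centres}.

For $k\ge1$ we claim that each component $Y$ meeting such a fibre is symmetric. Take $I\supset J$. The triples $(a,b,v)$ over $Y$ form a component of $\tilde X$, by their dimension, and so do the triples $(a,0,v)$ over $Z_M$. Hence the vectors $a$ over $Y$ are dense in a centre contained in the centre $M$. The origin is a centre of codimension less than $n$ in $M$. By Lemma \ref{cover} our centre is symmetric, so no $a_i$ vanishes on it, and its image $Y$ is symmetric.

A symmetric $Y$ of dimension $m-2$ dominates $t_J$ whenever $J$ is an arithmetic progression, and so does $\psi Y\ne Y$. So there is only one such pair. It accounts for both points over every $J$: for $k\geq1$ by the claim, and for $k=0$ because every $J$ is a progression. Thus Lemma \ref{desc} applies. It gives a $\phi^2$-stable regular hyperplane $M_{k+1}=\ker\ell$ and an element $\lambda\in E$ with $\Tr(\lambda H)$ a nonzero multiple of $\ell\bar\ell$ on $M$. So $M_{k+1}$ is extremal, and $M_k$ is an extension of it.

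{\it Step 3: the shape of $M_2$.} The relations of $M_2$ form $\lambda\langle1,z\rangle$, where $\lambda$ is a relation of $M_1$ and $z\in E\setminus K$. After scaling $H$, its values on $M_2$ are polynomials in $z$ of degree at most $n-3$. The space $M_2+zM_2$ is orthogonal to $M_1$ for $\Tr(\lambda H)$, so it has dimension $n-2+\delta$ with $\delta\le3$. By Kronecker's normal form, $M_2$ has a basis $z^je_a$ with $1\le a\le\delta$ and $0\le j\le d_a$, and the $z^je_a$ with $j\le d_a+1$ are still independent. We regard $h_{ab}=H(e_a,e_b)$ as a binary form of degree $n-3-d_a-d_b$. By (\ref{line}), at least two of the $d_a$ are positive.

Suppose $\delta=3$. The third descent gives a functional $\mu\neq0$ with $\mu\circ H=\ell\bar\ell$ on $M_2$. Let $M'=M_2\cap z^{-1}M_2$, which has dimension $n-5$. On $M'$ we have $\ell(za)\overline{\ell(b)}=\ell(a)\overline{\ell(zb)}$, so $\ell(\chi(z)M')=0$ for a nonzero linear form $\chi$ over $K$. Thus $\mu'=\mu(\chi\,\cdot)$, a functional in degree $n-4$, kills $H(M',M_2)$.

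If $\mu'=0$, then $\mu$ is the evaluation at a point $x\in PG(1,K)$, and $h(x)$ has rank at most 1. If $\mu'\ne0$, note that $H(M',M')$ has codimension at most 1 in the polynomials of degree at most $n-5$, by Chevalley--Warning. It is killed by $\mu'$ and by $\mu'(z\,\cdot)$, so these are dependent in that degree, and $\mu'$ is the evaluation at a point $x$. Two rows of $h(x)$ vanish, and again $h(x)$ has rank at most 1.

Now $\det h$ has degree $n+1$. It vanishes at the $n$ conjugates of $z$ and doubly at $x$, so it is zero. Hence ${\rm adj}\,h=g\,\kappa\bar\kappa^T$, with $\kappa$ primitive and $g(x)=0$. The diagonal entries of ${\rm adj}\,h$ have degrees $2d_a+4$, so $\deg\kappa_a\le d_a+1$. Since $h(z)$ has rank 2, its kernel gives a linear relation among the $z^je_a$ with $j\le d_a+1$. This is a contradiction.

So $\delta=2$ and $d_1+d_2=n-4$; say $d_1>d_2$. Since $h_{11}\ne0$, we have $d_1=d_2+1$ and $h_{11}$ is constant. We can then arrange $h_{12}=0$. By anisotropy, $-h_{22}/h_{11}$ is not the norm of a linear form, so $h_{22}$ has two distinct roots in $PG(1,K)$. Move one of them to infinity. For $m=n-k\le n-2$ put
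$$M_k=\{p(z)e_1+p'(z)e_2:\ 2\deg p<m,\ 2\deg p'+1<m\}.$$
Each of these is an extension of the next, and $r(J)=\min(|J|,\lceil m/2\rceil)+\min(|J|,\lfloor m/2\rfloor)$. This proves (iii).
\end{proof}

\section{The classification}

\subsection{Glued pairs and red triples}

Let $U'$ be extremal with $F^I=f\bar f$, where $f$ is irreducible and linear in every variable and $\bar f=\psi f$. Put $\cH=\{f=0\}$, and let $u(t)$ and $\bar u(t)$ span the kernel at general points of $f=0$ and of $\bar f=0$. An {\it $(i,j)$-curve} is the section of $\cH$ by a general plane in which only $t_i$ and $t_j$ vary. Both are coordinates on it. For general $t$, let $t^{(i)}$ be the point of $\cH$ that differs from $t$ only at $i$. We shall use the following observation.
\begin{equation}\label{star}
\parbox{13cm}{If a nonzero kernel vector at $t$ has $u_i=0$, then $F^I$ vanishes on the line through $t$ in direction $i$.}
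\end{equation}

The line $U_i$ meets $Q_i=0$ in two points, whose $W_i$-factors we call $w_i^+$ (over $f$) and $w_i^-$ (over $\bar f$). Take them to be primitive polynomial vectors in the variables other than $t_i$. The Pl\"ucker vector of $U_i$ in $\bigwedge^2(V_i\otimes W_i)=S^2V_i\oplus S^2W_i$ has degree 2 in each of these variables. Its components are $F^I$ and $g_iw_i^+w_i^-$, for some form $g_i$, and they have equal discriminants. So, up to a constant,
\begin{equation}\label{sep}
\Omega_i:=\bar ff_i-f\bar f_i=g_i\,[w_i^+,w_i^-].
\end{equation}
Since $\psi$ interchanges $w_i^+$ and $w_i^-$, either both are linear in $t_j$ and $g_i$ is free of it, or both are free of $t_j$. In the first case we call $ij$ {\it glued}. By (\ref{star}), $u_i$ and $u_j$ have no zero on an $(i,j)$-curve. So $u$ has degree 2 or 1 on that curve according as $ij$ is glued or not, and the relation is symmetric.

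For a glued pair, $Q_i=Q_j=0$ is a quartic curve in $PG(U_{ij})$, and it is the union of the two conics traced by $u$ and $\bar u$. Hence $u$ and $\bar u$ {\it agree at the two points $f=\bar f=0$ of the plane}.

Suppose that all pairs are glued, and write $u_i=\rho_i\,v_i\otimes w_i^+$ on $\cH$. By (\ref{star}), $\rho_{ij}=\rho_i/\rho_j$ is constant on $(i,j)$-curves, so it is a rational function of the other variables. Let only $t_i,t_j,t_l$ vary. As $\rho_{ij}\rho_{jl}\rho_{li}=1$, the zeros and poles of $\rho_{ij}$ in $t_l$ lie among the roots of $\Delta_{ij}$. If these roots coincide, we call the triple {\it neutral}, and $\rho_{ij}$ is free of $t_l$.

Otherwise the surface $f=0$ is a plane blown up at three noncollinear points $p_i,p_j,p_l$. It has a hexagon of lines: the exceptional lines $E_i$ and the opposite lines $E_i^*$. For a suitable choice between the two plane models,
$${\rm div}\,\rho_{ij}=e\,(E_i+E_j^*-E_j-E_i^*),$$
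with the same $e\ge0$ for the three pairs. We call the triple {\it blue} if $e=0$ and {\it red} if $e>0$. In the red case $u_j$ and $u_l$ cannot both vanish along $E_i^*$, by (\ref{star}), so $w_i^+$ vanishes to order $e$ there. As $w_i^+$ is primitive and bilinear, $e=1$. Consequently, on the plane of a red triple,
\begin{equation}\label{red}
u_i=a_i\otimes\beta_i,\quad\mbox{with $a_i,\beta_i$ linear maps of rank 2 and $a_i(p_i)=0$.}
\end{equation}

\begin{lemma}\label{local}
(a) If no pair is glued, then $U'=A\otimes w^+\oplus\psi A\otimes w^-$ on $I$, with $F_A=f$.

(b) If all pairs are glued and no triple is red, then the vectors $\bar u(t)$ span a hyperplane $\ell=0$, and $\ell\cdot\psi\ell$ is a combination of the $Q_i$.
\end{lemma}
\begin{proof}
(a) The $w_i^\pm$ are constant, and the kernel vectors span $U'$.

(b) We may take all the $\rho_i$ constant. The two conics in $PG(U_{ij})$ span different planes. So there is a unique linear form $\ell_{ij}$ on $U_{ij}$ that vanishes on $\bar u$ and satisfies $\ell_{ij}(u)=\bar f$. These forms agree on each $U_i$, and hence define a form $\ell$ on $U'=\bigoplus U_i$. For fixed $j$, the spaces $U_{ij}$ span $U'$, and neither they nor the $\ell_{ij}$ depend on $t_j$. So $\ell$ is independent of $t$. The product $\ell\cdot\psi\ell$ vanishes on both conics, and (\ref{glob}) applies.
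\end{proof}

\subsection{Family $\cS_5$}

\begin{lemma}\label{flag}
If $U_1\subset\dots\subset U_n=U$ are extremal, each an extension of the previous one, then $U$ is in $\cS_5$.
\end{lemma}
\begin{proof}
Scale $Q$ so that $R(U_1)=K$, and write $R(U_2)=\langle1,z\rangle$. Then $U_1$ splits off orthogonally in $U_2$, and $U_2=P_2$ for suitable $\nu,\pi_0,\pi_1$. Assume $U_m=P_m$ with $2\le m\le n-3$. We show that $U_{m+1}=P_{m+1}$, possibly for new coordinates.

By (\ref{dual}), $U_{m+1}/P_m$ is a plane of pairs $(\xi,\eta)$, with $\xi\in P_{m+1}/P_m$. Modulo $R_m$ we have
$$Q\equiv\nu'(\xi)z^m+\big(\pi_0^*(\eta)+z\pi_1^*(\eta)\big)/\det\Pi,$$
where $\nu'$ is $\nu$ or $\pi_1$, and the stars denote adjugate forms, up to a constant. The elements $z^m$, $1/\det\Pi$ and $z/\det\Pi$ are independent modulo $R_m$. So on our plane $\nu'$, $\pi_0^*$ and $\pi_1^*$ are multiples of one anisotropic form. Either $\eta=0$, and we are done, or $\eta$ is a coordinate on the plane and $\pi_0$ is a multiple of $\pi_1$. In the latter case translate $z$ to make $\pi_0=0$. If now $\xi=0$, the substitution $(x,y)\mapsto(zy,x)$ and the scaling of $Q$ by $z$ turn $U_{m+1}$ into $P_{m+1}$.

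It remains to exclude that $\xi$ and $\eta$ are both coordinates on the plane. Then $R(U_{m+1})=R_m+K\theta$, with $\theta=z^m+c/z$ and $c\ne0$. Let $u=(x,y)\in U_{m+1}^*$; we claim that $u\in P_m^*$. If $g$ and $zg$ lie in $R_m+K\theta$, then both lie in $R_m$, because $z^{-1},\dots,z^{m+1}$ are independent. This proves the claim for $m\ge4$, and it deals with $x$ for $m=3$. For $m\le3$ the entries of $x$ and $zy$ lie in $R_m+K\theta$. Pair $u$ with the vectors of our plane. The coefficient of $z^{-2}$ shows that $zy$ has no $\theta$-component, and for $m=2$ the coefficient of $z^3$ shows the same for $x$. This proves the claim, so $U_{m+2}=P_m^*$. But $\langle P_{m+1},U_{m+1}\rangle$ contains $z^m$ modulo $R_m$, and $z^m\notin R(U_{m+1})$, a contradiction.
\end{proof}

\begin{prop}\label{S5}
If $F=f\bar f$ and $Z$ has a symmetric component, then $U$ is in $\cS_5$.
\end{prop}
\begin{proof}
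Such a component $Y$ and $\psi Y$ dominate every set of $n-2$ factors. So they are uniform, they make up $Z$, and $Y$ is $\phi^2$-stable. By (\ref{HB}), $f=F_A$ for a space $A$ that is $\phi^2$-stable up to rescaling. By Lang's theorem we may take it stable, and then it is anisotropic. Theorem \ref{herm}(iii) gives a chain $M_k$; put $Z_k=Z_{M_k}$. For $a\in M_{k+1}$, the equations $[a_i,b_i]=0$ have a nonzero solution in $\psi M_k$, by the extension property. Thus $Z_{k+1}$ and $\psi Z_{k+1}$ are distinct subvarieties of $Z_k\cap\psi Z_k$.

Starting from $U$, suppose that $k\le n-2$ and that $U'$ is extremal of dimension $2(n-k)$ and meets $\Lambda_t$ for all $t\in Z_k$. Take $I$ to be an interval. Then $F^I=F^I_{M_k}F^I_{\psi M_k}$, and the two factors meet in the uniform projections $Y',\psi Y'$ of $Z_{k+1},\psi Z_{k+1}$. So $\Omega_i$ has two irreducible factors, each involving all the other variables. By (\ref{sep}), either all pairs are glued or none is.

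Suppose that all are glued and that some triple is red. In its plane the curves $Y'$ and $\psi Y'$ have degree $(1,1,1)$ and add up to the anticanonical class. So one is a line and the other is a conic through the three points $p_i$. By (\ref{red}), $u$ has degree at most 2 on the line. On the conic it has degree at least 3: a common zero of the three $a_i\otimes\beta_i$ is simple and is a zero of two of the $\beta_i$, so there is at most one. But the two degrees are equal, because $\psi$ interchanges the curves and $u=\bar u$ on them. Hence no triple is red.

Now Lemma \ref{local}(b), or Lemma \ref{local}(a) with Lemma \ref{desc}, gives a form $\ell\cdot\psi\ell$ in the span of the $Q_i$. In both cases $\ker\ell$ is described by spans of kernel vectors over $\phi^2$-stable varieties, so the form is rational up to a scalar. Its radical is extremal and has $U'$ as an extension. The radical also contains a kernel vector over each point of $Z_{k+1}$, obtained as a limit of kernel vectors over $Z_k$ or $\psi Z_k$. By induction we obtain the chain required in Lemma \ref{flag}.
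\end{proof}

\begin{prop}\label{lag}
If $F=f\bar f$, all pairs are glued and no triple is red, then $U$ is in $\cS_5$.
\end{prop}
\begin{proof}
By Lemma \ref{local}(b), $\sum c_iQ_i=\ell\cdot\psi\ell$ on $U$. This form is rational up to a scalar, so all the $c_i$ are nonzero. Its radical $U_0$ is extremal. So $X\cap U_0$ has degree $2^{n-1}$ and has a symmetric component $Y$, of projective dimension $n-2$, on which $u_i=v_i\otimes w_i\neq0$ generically.

If $t$ and $(\langle w_i\rangle)_i$ were both constant on $Y$, then $Y$ would be a hyperplane of $\bigoplus\Bbbk\,v_i\otimes w_i$. The form $\sum c_iQ_i$ pairs this $n$-dimensional space perfectly with its image under $\psi$, but it vanishes on $Y+\psi Y$. This is impossible. So, after transposing if necessary, the image $Y_V$ of $Y$ in $\P$ has positive dimension, and $F=f\bar f$ by Lemma \ref{type}.

The sections of $X$ by $\ell=0$ and by $\psi\ell=0$ are each defined by $n$ equations, so they are unions of components of $X$. Hence $Y$ is a component of the intersection of two components of $X$. Where all $u_i$ and $v_i$ are nonzero, $\tilde X\to X$ is a torus bundle. So $Y$ lifts to a centre of $\tilde X$, and $Y_V$ is a centre.

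The spaces $\Lambda_t$ are maximal totally singular for $\sum c_iQ_i$, and $\ker\ell$ lies in a maximal totally singular space that meets all of them in even dimension. So $\ker\ell$ meets $\Lambda_t$ exactly when a multilinear Pfaffian vanishes. This Pfaffian is $f$ or $\bar f$, and $\psi\ell$ gives the other one. Thus $Y_V\subseteq Z$. By Lemma \ref{cover}, $Z$ has a symmetric component, and Proposition \ref{S5} applies.
\end{proof}

\subsection{Family $\cS_3$}

\begin{prop}\label{S3}
Let $F=f\bar f$, where $f$ has a side. Suppose that some pair is glued and that, if all pairs are, some triple is red. Then $U$ is in $\cS_1$ or $\cS_3$.
\end{prop}
\begin{proof}
By Lemma \ref{weil}, $F=(\prod t_i-c)(\prod t_i-c')$. Put $\gamma_{ij}=1$ for glued pairs and $\gamma_{ij}=0$ otherwise. Let $\Gamma_i$ be the set of indices glued to $i$, and write $t^{\Gamma_i}=\prod_{j\in\Gamma_i}t_j$. By (\ref{sep}), $[w_i^+,w_i^-]=t^{\Gamma_i}$ up to a constant. By (\ref{star}), on the torus $\prod t_i=c$ we have
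$$u_i=t^{\mu^i}\,v_i\otimes w_i^+\qquad(\mu^i\in\Z^n),$$
again up to constants. Put $b_{ij}=\mu^i_i-\mu^i_j$. On an $(i,j)$-curve, the exponents of $t_i$ in $u_i$ range from $b_{ij}-\gamma_{ij}$ to $b_{ij}+1$. By (\ref{star}), $u_j$ has the same range and every $u_l$ stays within it. In particular $b_{ij}+b_{ji}=\gamma_{ij}-1$.

{\it Step 1.} For distinct $j,l\in\Gamma_0$ put $e(j,l)=b_{0l}-b_{0j}-b_{jl}$, so that $e(j,l)+e(l,j)=1-\gamma_{jl}$. Consider $u_0$ on a $(j,l)$-curve. If $e(j,l)\ge1$, no monomial of $w_0^+$ contains $t_j$ without $t_l$. If $e(j,l)\ge2$, then $t_l$ divides $w_0^+$, which is impossible. Join $j$ and $l$ unless $e(j,l)=e(l,j)=0$; that is, join them if $jl$ is not glued or the triple $0jl$ is red. For a joined pair, exactly one of the two numbers equals 1, say $e(j,l)$.

This choice can be read off from $u_l$ on a $(0,j)$-curve. The largest exponent of $t_0$ that can occur in $u_l$ is $b_{0j}+1-e(l,j)$, while the largest in $u$ is $b_{0j}+1$. If $e(l,j)=1$, then $u_l$ vanishes at $t_0=\infty$. If $e(j,l)=1$, it does not, because $w_l^+$ is primitive. Since $u=\bar u$ at that point, and $\psi$ preserves joined pairs, the same choice holds on $\bar f=0$. So neither $w_0^+$ nor $w_0^-$ contains $t_j$ without $t_l$.

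Now consider the orthogonal space $U^\perp$ for $\sum Q_i$. It is a spread set with the same $F$, and its kernel vector on $f=0$ is $u_i'=t^{\mu'^i}v_i\otimes w_i^-$. From $\langle du,u'\rangle=0$ and $\sum dt_i/t_i=0$ we see that $t^{\mu^i+\mu'^i}t_it^{\Gamma_i}$ is independent of $i$. Passing to $U^\perp$ therefore interchanges $e(j,l)$ and $e(l,j)$. So {\it every monomial of $w_0^\pm$ contains both or neither of two joined variables}.

{\it Step 2: $\Gamma_0$ is connected.} Suppose that it splits into nonempty sets $X_1,X_2$ with no joined pair between them. First assume that the set $C=\Z_n\setminus\Gamma_0$ is larger than $\{0\}$. Then $X_1+C\subseteq X_1\cup(C\setminus\{0\})$. If $|X_1|=1$, the set $C\setminus\{0\}$ is invariant under a translation, which is absurd. Otherwise Vosper's theorem shows that $C=-C$ is an arithmetic progression, whose difference lies in $C$. Then $\Gamma_0$ is a progression with the same difference, and it is connected.

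Next assume that all pairs are glued. Averaging $b$ over translations gives an odd function $\beta\ne0$ with $e(j,l)=\beta(l)-\beta(j)-\beta(l-j)$. Let $\beta$ attain its maximum at $d$, say $d\in X_1$. For $l\in X_2$ we have $\beta(l)=\beta(d)+\beta(l-d)\ge0$. So $-d\in X_1$, and then $\beta(l)=\beta(-d)+\beta(l+d)\le0$. Hence $\beta$ vanishes on $X_2$, and its support is invariant under translation by $-l$. This is absurd.

{\it Step 3.} We now have $w_i^\pm=\xi_i^\pm+\eta_i^\pm t^{\Gamma_i}$. The value of $[w_i^+,w_i^-]$ shows that $\xi_i^+\parallel\xi_i^-$ and $\eta_i^+\parallel\eta_i^-$. In these frames all the entries of $u(t)$ are monomials. The $2n$ entries of the top rows form a basis of $U^*$, since $F(\infty)\ne0$. So each bottom monomial is a multiple of a top one.

The top monomials form two orbits under translation. If they are not all distinct, then either the orbits coincide or one orbit is a single monomial, say 1. In the first case $u(\cH)$ is dense in a linear space, so the coordinate curves are lines and no pair is glued. In the second case the other orbit is $\{t_i\}$, and a bottom entry $t_it_j$ is not a top monomial. So the top monomials are distinct, $u(\cH)$ spans $U$, and each bottom entry is a multiple of a top entry on all of $U$.

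The map $\psi$ either fixes all the frames or interchanges the two points of each. In the first case $U$ has top row $(x,y)$, and its bottom entries are multiples of conjugates of $x$ and $y$. Nonsingularity at $y=0$ leaves only $\cS_3$. In the second case $U$ consists of maps $v\mapsto xv+y\bar v$. Either $y$ is a multiple of a conjugate of $x$, or $x$ and $y$ each range over an $E$-line. Both possibilities lie in $\cS_1$.
\end{proof}

\subsection{Family $\cS_4$}

\begin{prop}\label{S4}
Let $F=f\bar f$, where $f$ has no side and $Z$ has no symmetric component. If all pairs are glued and some triple is red, then $U$ is in $\cS_4$.
\end{prop}
\begin{proof}
Solve $f=0$ as $t_0=\Phi$. The forms $\Omega_b$ of $\Phi$ are the $\Delta_{0b}$, up to sign. Colour $bc$ like the triple $0bc$. A factor of $\Delta_{0b}$ involves only red variables if it occurs in $\rho_{0b}$, only neutral ones if it is repeated, and only blue ones otherwise. As $f$ has no side, Lemma \ref{colour} and symmetry show that no triple is blue.

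Hence $\rho_{ij}\Delta_{ij}=g_{ij}^2$, where $g_{ij}$ is multilinear in the variables other than $t_i,t_j$. On $\cH$ we have $\Delta_{ij}=f_if_j$. So there are functions $\alpha_i$ on $\cH$, with $\alpha_i^2$ proportional to $\rho_if_i$, such that $\alpha_i/\alpha_j=\pm g_{ij}/f_j$. The map $a(t)=(\alpha_iv_i)_i$ then sends every coordinate curve linearly onto a line. The span $A$ of the $n$ independent vectors $a(t^{(i)})$ is also the span of the lines joining one of them, $a(t^{(j)})$, to the others. So it does not depend on any $t_j$, and $f=F_A$.

The space $A$ is determined by $U$ up to rescaling, so by Lang's theorem we may take it $\phi^2$-stable. By Theorem \ref{herm} it is of type (ii). After relabelling the indices,
$$a_i=(x_i,\ r_ix_{i+1}+s_ix_{i-1}),\qquad r_is_i\neq0.$$
The Schur complement of this matrix onto a triple has two 3-cycles, with ratio $\prod r_i/\prod s_i$, and the triple is neutral exactly when this ratio is 1. So all triples are red. By (\ref{red}), $u_i=a_i\otimes\beta_i$, where $\beta_i=\alpha_iw_i^+/f_i$ is linear on each of our lines. By the argument just used, $\beta_i$ is a linear map on $A$, of rank 2. Likewise $\bar u_i=b_i\otimes\bar\beta_i$ on $B=\psi A$.

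The hyperplane $x_0=0$ lies over a component of $Z$, on which $u$ and $\bar u$ agree. The matrices $A_{\hat0}$ and $B_{\hat0}$ are conjugate by a diagonal matrix $D$. So on this hyperplane $b_i=D_ia_i$ for $i\ne0$, while $b_0$ is not a constant multiple of $a_0$, since $\det A\ne\det B$. Write $u=\kappa\bar u$ there. Some $\beta_i$ with $i\ne0$ keeps rank 2 on $x_0=0$, because by symmetry at most two of them lose it. Hence $\kappa$ is constant, and $a_0\otimes\beta_0=\kappa\,b_0\otimes\bar\beta_0$ shows that $b_0$ divides $\beta_0$ modulo $x_0$. So, in a suitable basis of $W_i$,
$$\beta_i=(x_i,\ r'_ix_{i+1}+s'_ix_{i-1}),$$
with $(r'_i,s'_i)$ not proportional to $(r_i,s_i)$.

The entries of $u$ now span all the $2n$ monomials $y_i=x_i^2$ and $z_i=x_ix_{i+1}$. As $\dim U=2n$, no term $x_{i-1}x_{i+1}$ can occur, and we may take $(r_i',s_i')=(r_i,-s_i)$. Therefore $U$ consists of the vectors
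$$u_i=\begin{pmatrix}y_i&r_iz_i-s_iz_{i-1}\\ r_iz_i+s_iz_{i-1}&r_i^2y_{i+1}-s_i^2y_{i-1}\end{pmatrix},$$
with $y_i,z_i$ arbitrary. Up to a scalar, $z_i$ is the only linear form that factors through both $u_i$ and $u_{i+1}$, so $\phi$ permutes the $z_i$ up to scalars. The rows are rational, and in each row exactly one direction lies in the span of the $z_j$. So the columns are rational too. Hence $y_i$ and $z_i$ can be rescaled to the conjugates of two variables in $E$, and scaling rows and columns gives the form of $\cS_4$. Anisotropy forces the stated conditions on $\xi$ and $b$.
\end{proof}

\subsection{Proof of the main results}

\begin{proof}[Proof of Theorem \ref{main}]
By Lemma \ref{type} we may assume $F=f\bar f$. By Proposition \ref{S5} we may assume that $Z$ has no symmetric component. If no pair is glued, then Lemma \ref{local}(a) and Theorem \ref{herm} put $U$ in $\cS_1$ or $\cS_2$. If all pairs are glued and no triple is red, Proposition \ref{lag} applies. In the remaining cases, if $f$ has a side, Proposition \ref{S3} applies.

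Suppose finally that $f$ has no side. Colour the pairs according to whether they are glued, and consider $\Phi=f/\bar f$. No pair is neutral for $\Phi$, because $Z$ is reduced. If both colours occurred, (\ref{sep}) and Lemma \ref{colour} would give a set $T$. Then $T$, or its intersection with a translate if $|T|=n-1$, would be a side of $f$. So all pairs are glued, and Proposition \ref{S4} applies.
\end{proof}

\begin{proof}[Proof of Corollary \ref{count}]
The parameters of $\cS_1,\dots,\cS_4$ take $O(n^2q^{3n})$ values. In $\cS_5$ we may fix $\nu$ and $\pi_1$, which leaves $O(q^{n+11})$ choices of $z$, $\pi_0$ and the two planes. Allowing for transposition, the total is less than $q^{4n}$ for large $q$.
\end{proof}

\end{document}
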